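\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\HH{{\mathbb H}^2}
\newcommand\Slim{\operatorname{Slim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{A note on polygons and planes in hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51F30; 20F67, 53C23, 05C12}

\begin{document}

\begin{abstract}
A Gromov hyperbolic graph of bounded valency is either quasi-isometric to a tree, or the optimal slimness constant of its geodesic $n$-gons has order $\log n$. Without a bound on the valency, the possible orders are exactly the concave functions of $\log n$. This answers two questions of Tselekidis. For groups, the dichotomy comes from the hyperbolic planes of Bonk and Kleiner. We construct a hyperbolic graph of bounded valency which is not quasi-isometric to a tree, and in which large balls of the hyperbolic plane do not embed uniformly, even coarsely.
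\end{abstract}

\maketitle

\section*{Introduction}

We determine how fat a geodesic polygon with many sides can be in a hyperbolic space, and we show that fat polygons need not come from a hyperbolic plane. We begin by fixing some terminology.

Let $X$ be a geodesic metric space. A geodesic polygon in $X$ is {\it $r$-slim} if each side lies in the closed $r$-neighborhood of the union of the others. Sides of length zero are allowed. Following Tselekidis \cite{Ts}, the {\it slimness function} $\Slim_X(n)$, $n\ge 3$, is the least $r\in[0,\infty]$ for which all geodesic $n$-gons are $r$-slim. The space is {\it hyperbolic} if $\delta=\Slim_X(3)$ is finite. It is a {\it quasi-tree} if it is quasi-isometric to a simplicial tree, possibly a bounded one.

Write $u\asymp v$ if $u\le Cv+C$ and $v\le Cu+C$ for some constant $C$. By the Morse lemma, quasi-isometric hyperbolic spaces $X,Y$ have $\Slim_X\asymp\Slim_Y$ (see \cite{Ts}). In particular, the slimness function of a quasi-tree is bounded.

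For $\rho>0$, let $P_\rho(r)$ be the supremum of the cardinalities of those subsets of closed $r$-balls in $X$ whose points are pairwise more than $\rho$ apart. The {\it entropy} of $X$ is
$$h=\inf_{\rho>0}\ \limsup_{r\to\infty}\frac{\log P_\rho(r)}{r}.$$

\begin{theorem}\label{main}
Let $X$ be a hyperbolic geodesic space of finite entropy $h$. If $X$ is not a quasi-tree, then $h>0$ and, for every $n\ge 3$,
$$\frac{\log (n-1)}{h}\le \Slim_X(n)\le \delta\,\lceil\log_2(n-1)\rceil .$$
\end{theorem}

\noindent
{\bf Remark}: The upper bound is classical. The coefficient $1/h$ cannot be improved, see Example \ref{plane}. The case $n=3$ says that $\delta h\ge\log 2$. No group action is assumed.

\medskip
Tselekidis proves in \cite{Ts} that the slimness function of a hyperbolic group is bounded if the group is virtually free, and has order $\log n$ otherwise. He asks whether the same dichotomy holds for hyperbolic graphs of bounded valency (\cite[Question 4]{Ts}). It does. All our graphs are connected and have edges of length one.

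\begin{corollary}\label{graphs}
Let $X$ be a hyperbolic graph of valency at most $k$, where $k\ge3$. Then either $\Slim_X(n)\asymp\log n$, or $X$ satisfies the following equivalent conditions:
\begin{itemize}
\item $X$ is a quasi-tree.
\item $X$ has asymptotic dimension at most one.
\item $\Slim_X$ is bounded.
\item $\Slim_X(n)<\log_{k-1}(n-1)$ for at least one $n\ge 3$.
\end{itemize}
\end{corollary}

The equivalence of the first two conditions is due to Fujiwara and Whyte \cite{FW}. The closest earlier result on the last one is also by Tselekidis, and is recalled in \cite{Ts}: if the bound $\Slim_X(n)\le\frac18\log_k(n\delta)$ holds for all $n$, then $X$ is a quasi-tree. The coefficient of $\log n$ in the slimness of polygons was studied before by Bonk and Foertsch \cite{BF}, as an asymptotic upper curvature bound. They showed that a group for which this bound is $-\infty$ is virtually free.

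Question 5 of \cite{Ts} asks whether a hyperbolic geodesic space, or a hyperbolic graph of bounded valency, can have a slimness function strictly between bounded and logarithmic. Corollary \ref{graphs} excludes this for bounded valency. In general it can happen, and we can list the possibilities.

\begin{theorem}\label{all}
If $X$ is a hyperbolic geodesic space, then $\Slim_X(n)\asymp\varphi(\log n)$ for some non-decreasing concave function $\varphi:[0,\infty)\to[0,\infty)$. Every such $\varphi$ arises from a locally finite hyperbolic graph.
\end{theorem}

For instance, $\sqrt{\log n}$ and $\log\log n$ both occur.

The lower bound for groups in \cite{Ts} rests on a theorem of Bonk and Kleiner \cite{BK}: a hyperbolic group which is not virtually free contains a quasi-isometrically embedded hyperbolic plane $\HH$. For graphs one cannot expect a whole plane, since one may attach larger and larger discs along a ray. But uniformly embedded discs of every radius would be enough to give the logarithmic lower bound. Our last theorem shows that even these may be missing.

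Let $\rho_-,\rho_+:[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded. A map $f$ between metric spaces is a {\it $(\rho_-,\rho_+)$-embedding} if, for all $x,y$,
$$\rho_-(d(x,y))\le d(f(x),f(y))\le\rho_+(d(x,y)).$$

\begin{theorem}\label{noplane}
There is a $9$-regular hyperbolic graph $X$, not a quasi-tree, with the following property. For every $\rho_-,\rho_+$ there is an $R$ such that the ball of radius $R$ in $\HH$ has no $(\rho_-,\rho_+)$-embedding in $X$.
\end{theorem}

In particular, no hyperbolic half-plane embeds coarsely in $X$, although $X$ has asymptotic dimension at least two and its polygons are logarithmically fat. Our argument is two-dimensional, which leaves the following open.

\begin{question}
Can a hyperbolic graph of bounded valency with the property in Theorem \ref{noplane} have arbitrarily large asymptotic dimension?
\end{question}

Finally, Gromov's tree approximation lemma \cite{Gr} says that any $n$ points of a hyperbolic space can be mapped to a tree with additive error $O(\log n)$. Theorem \ref{main} shows that this order is optimal in each space to which it applies.

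\begin{corollary}\label{trees}
Let $X$ be a hyperbolic geodesic space of finite entropy $h$ which is not a quasi-tree. There is a constant $C$ such that, for each $n\ge4$, $X$ has a subset of at most $n$ points on which every map to an $\mathbb R$-tree changes some distance by at least $\frac{1}{3h}\log n-C$.
\end{corollary}

\section{Proofs}

It is convenient to write $S(n)=\Slim_X(n+1)$ for $n\ge2$. This is the supremum of the distances from a point on a geodesic $[a,b]$ to a path from $a$ to $b$ made of $n$ geodesics. The function $S$ is non-decreasing and $S(2)=\delta$. We also use the Gromov product $(x\cdot y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$ and the standard estimate
\begin{equation}\label{gp}
d(o,[x,y])-2\delta\le (x\cdot y)_o\le d(o,[x,y]).
\end{equation}

Two facts go into Theorem \ref{main}. One turns an asymptotic lower bound into a bound for every $n$.

\begin{lemma}\label{sub}
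Let $X$ be hyperbolic. Then $S(mn)\le S(m)+S(n)$ for all $m,n\ge2$. Consequently, for every $n\ge2$,
$$\frac{S(n)}{\log n}\ge\limsup_{N\to\infty}\frac{S(N)}{\log N}.$$
\end{lemma}

\begin{proof}
Split a path of $mn$ geodesics from $a$ to $b$ into $m$ subpaths of $n$ geodesics, and join the ends of each subpath by a geodesic chord. A point of $[a,b]$ is within $S(m)$ of a point on some chord, and that point is within $S(n)$ of the corresponding subpath. This proves the first assertion. It gives $S(N)\le\lceil\log N/\log n\rceil\,S(n)$, and the second follows.
\end{proof}

The other is Manning's bottleneck criterion.

\begin{theorem}[{\cite[Theorem 4.6]{Man}}]\label{bottle}
A geodesic space is a quasi-tree if and only if there is a $K>0$ such that any two points $a,b$ have a midpoint $m$ which lies at distance less than $K$ from every path joining $a$ to $b$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
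The upper bound is immediate from Lemma \ref{sub}. For the lower bound, Theorem \ref{bottle} supplies wide detours, but with no control on their length. We therefore move a detour onto a sphere, where the entropy limits the room available to it.

\begin{lemma}\label{sphere}
If $\rho>2\delta$, $r>0$ and $P_\rho(r)<\infty$, then $S(2P_\rho(r))\ge r-\rho/2$.
\end{lemma}

\begin{proof}
Put $K=r+\delta+2$. Since $X$ is not a quasi-tree, there are a geodesic $[a,b]$ with midpoint $m$ and a path from $a$ to $b$ at distance at least $K$ from $m$. Choose points $a=y_0,y_1,\dots,y_l=b$ on this path with $d(y_{i-1},y_i)\le1$. Choose geodesics $[m,y_i]$, using the two halves of $[a,b]$ for $i=0,l$. Let $x_i$ be the point of $[m,y_i]$ at distance $r$ from $m$.

In the triangle $m,y_{i-1},y_i$, the point $x_{i-1}$ is at distance at least $K-1-r>\delta$ from the side $[y_{i-1},y_i]$. So it is within $\delta$ of a point $w\in[m,y_i]$. Then $|d(m,w)-r|\le\delta$, and hence $d(x_{i-1},x_i)\le2\delta$.

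Thus $x_0$ and $x_l$ are joined by a chain of points on the sphere of radius $r$ about $m$, with steps of length at most $\rho$. Take such a chain $w_0,\dots,w_k$ with $k$ minimal. Non-consecutive points of it are more than $\rho$ apart. Counting the points of even index gives $k\le2P_\rho(r)$. The point $m$ lies on a geodesic from $w_0$ to $w_k$, and is at distance at least $r-\rho/2$ from each $[w_{i-1},w_i]$.
\end{proof}

Now let $h'>h$. Since $P_\rho(r)$ is non-increasing in $\rho$, we can choose $\rho>2\delta$ so that $2P_\rho(r)\le e^{h'r}$ for all large $r$. Taking $r=(\log N)/h'$ in Lemma \ref{sphere}, we get
$$S(N)\ge\frac{\log N}{h'}-\frac\rho2$$
for all large $N$. By Lemma \ref{sub}, $S(n)\ge(\log n)/h'$ for every $n\ge2$. Let $h'$ decrease to $h$. As $S(2)$ is finite, $h$ is positive, and the lower bound follows.
\end{proof}

\noindent
{\bf Remark}: The count in Lemma \ref{sphere} is a large scale form of the familiar proof that a space of Assouad dimension less than one is uniformly disconnected (cf.\ \cite{DS}).

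\begin{example}\label{plane}
The hyperbolic plane has entropy one, and satisfies $\log n\le S(n)\le\log 2n$.
\end{example}

The lower bound is Theorem \ref{main}. For the upper bound, let $p\in[a,b]$ be at distance $r>0$ from a path of $n$ geodesics joining $a$ to $b$. Each of these geodesics lies in a half-plane at distance at least $r$ from $p$. It therefore subtends an angle of at most $2\arcsin(1/\cosh r)\le\pi/\cosh r$ at $p$. The angles add up to at least $\pi$, so $\cosh r\le n$.

\begin{proof}[Proof of Theorem \ref{all}]
Let $X$ be hyperbolic. By Lemma \ref{sub}, the sequence $s_k=S(2^k)$, $k\ge1$, is non-decreasing and subadditive. Put
$$\varphi(t)=\inf_{k\ge1}\ s_k\,(1+t/k).$$
This function is non-negative, non-decreasing and concave. For an integer $l\ge1$ we have $s_l\le\lceil l/k\rceil s_k$ for all $k$, so $s_l\le\varphi(l)\le2s_l$. Since $S$ is monotone and $\varphi(2t)\le2\varphi(t)$, this gives $\Slim_X(n)\asymp\varphi(\log n)$.

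Conversely, let $\varphi$ be given. If $\varphi=0$ we take a tree. Otherwise put $\lambda_k=\varphi(k)/k$, so that $0<\lambda_k\le\varphi(1)$. Let $B_k$ be a closed ball of radius $k$ in $\HH$, with its metric multiplied by $\lambda_k$. Form a proper geodesic space $X$ by attaching the center of $B_k$ to the point $k$ of the ray $[0,\infty)$, for each $k\ge1$.

We claim that $\Slim_X=\sup_k\Slim_{B_k}$. One inequality holds because each $B_k$ is convex in $X$. For the other, let $p\in[a,b]$ and let $\alpha$ be a path of $n$ geodesics from $a$ to $b$ which misses $p$. Then $p$ does not separate $a$ from $b$, so $p$ lies in some $B_k$ which meets $\alpha$. Retract $X$ to $B_k$ by sending everything else to the center. This takes geodesics to geodesics, fixes $p$, and takes $\alpha$ into itself. Hence $d(p,\alpha)\le\Slim_{B_k}(n+1)$, as claimed.

Write $t=\log n$, where $n\ge2$. We have
$$\lambda_k(\min(k,t)-1)\le\Slim_{B_k}(n+1)\le2\lambda_k\min(k,t).$$
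The upper bound comes from Example \ref{plane} and the diameter of $B_k$. For the lower bound, take a semicircle in $\HH$ of radius $r=\min(k,t)$ and cut it into $n$ equal arcs. Each has length $(\pi\sinh r)/n\le2$, so its chord stays at distance at least $r-1$ from the center.

By monotonicity and concavity, $\lambda_k\min(k,t)\le\varphi(t)$ for every $k$. For $k=\lceil t\rceil$ this quantity is at least $\varphi(t)/2$. So $X$ is hyperbolic and $\Slim_X(n)\asymp\varphi(\log n)$. To get a graph, take a maximal $1$-separated subset of $X$ and join its points at distance at most $3$. This graph is locally finite and quasi-isometric to $X$.
\end{proof}

We turn to the graph without planes. It is a stack of lines, each contracting onto the next, like the augmented trees of Kaimanovich \cite{Ka} and the combinatorial horoballs of Groves and Manning \cite{GM}. Here the contractions also fold, and folds of each size recur with bounded gaps. We will see that the image of a large disc must contain all three sheets of some long fold, and that three sheets do not fit in a plane.

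\begin{proof}[Proof of Theorem \ref{noplane}]
For an integer $D\ge1$ define $z_D:\Z\to\Z$ by $z_D(0)=0$ and
$$z_D(x+1)-z_D(x)=\begin{cases}-1&\text{if } D\le (x \bmod 3D)<2D,\\ +1&\text{otherwise.}\end{cases}$$
For $q\in\Z$, each third of the interval $[3qD,3(q+1)D]$ is mapped isometrically onto $[qD,(q+1)D]$. Let $D_0=1$, and for $j\ne0$ let $D_j$ be the largest power of $2$ dividing $j$. Put $p_j(x)=\lfloor z_{D_j}(x)/2\rfloor$. The following are immediate from the definition.
\begin{itemize}
\item[(a)] $|p_j(x)-p_j(y)|\le\lceil|x-y|/2\rceil$.
\item[(b)] $|p_j(x)-x/6|\le D_j$.
\item[(c)] Every integer has exactly six preimages under $p_j$. Every pair $\{y,y+1\}$ is the image of exactly three pairs $\{x,x+1\}$.
\end{itemize}

The vertex set of $X$ is $\Z\times\Z$. A vertex $u=(x,j)$ has {\it level} $\ell(u)=j$ and {\it parent} $\pi(u)=(p_j(x),j+1)$. Its {\it ancestors} are $u,\pi(u),\pi^2(u),\dots$. Join $u$ to $(x+1,j)$ by a {\it horizontal} edge, and to $\pi(u)$ by a {\it vertical} edge. By (c), $X$ is $9$-regular.

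For vertices $u,v$, let $m(u,v)$ be the lowest level at which $u$ and $v$ have equal or adjacent ancestors. By (a) this level exists, the ancestors are equal or adjacent at all higher levels, and
\begin{equation}\label{ultra}
m(u,w)\le\max\{m(u,v),m(v,w)\}+1 .
\end{equation}

\begin{lemma}\label{dist}
For all vertices $u,v$,
\begin{equation}\label{formula}
\bigl|\,d(u,v)-\bigl(2m(u,v)-\ell(u)-\ell(v)\bigr)\bigr|\le1 .
\end{equation}
The graph $X$ is hyperbolic and is not a quasi-tree.
\end{lemma}

\begin{proof}
The path which goes up to level $m(u,v)$, across and down gives the upper bound on $d(u,v)$. Conversely, suppose that an edge path from $u$ to $v$ has highest level $L$ and has $k$ horizontal edges. Its length is at least $2L-\ell(u)-\ell(v)+k$. The ancestors of $u$ and $v$ at level $L$ are at most $k$ horizontal steps apart, so repeated use of (a) gives $m(u,v)\le L+(k+1)/2$. This proves \eqref{formula}.

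Let $F$ be a finite set of vertices. Choose a level $L$ at which their ancestors are pairwise equal or adjacent, and let $o$ be one of these ancestors. By \eqref{formula}, $(u\cdot v)_o$ is within $3/2$ of $L-m(u,v)$ for $u,v\in F\cup\{o\}$. By \eqref{ultra},
$$(u\cdot w)_o\ge\min\{(u\cdot v)_o,(v\cdot w)_o\}-4$$
on $F\cup\{o\}$. A change of base point at most doubles the constant. So the vertices of $X$ satisfy Gromov's four point condition, and $X$ is hyperbolic (see \cite[III.H.1]{BH}).

Let $u=(0,0)$ and $v=(x,0)$, and let $w$ be the ancestor of $u$ at level $m(u,v)$. By \eqref{formula}, $(u\cdot v)_w\le1$. By \eqref{gp}, a geodesic $[u,v]$ passes within $1+2\delta$ of $w$. It therefore has a point at distance at least $m(u,v)-1-2\delta$ from the horizontal path joining $u$ to $v$. As $x\to\infty$ we have $d(u,v)\to\infty$ by local finiteness, so $m(u,v)\to\infty$. Hence $\Slim_X$ is unbounded.
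\end{proof}

Now fix $\rho_-,\rho_+$, and suppose that $f$ is a $(\rho_-,\rho_+)$-embedding of $B=B(o,R)\subset\HH$ in $X$. Changing $\rho_\pm$ by a bounded amount, we may assume that $f$ takes values in the vertices. The constants $C_1,C_2,C_3,t,D,N$ below depend only on $\rho_\pm$. We take $R$ large compared with all of them and derive a contradiction. All chains have coefficients in $\Z/2$.

\medskip
\noindent{\it Step 1: a $2$-chain near the image of $f$.}
For each horizontal edge $e$, attach a $2$-cell $\sigma_e$ to $X$. Its boundary consists of $e$, the two vertical edges going up from the ends of $e$, and $\pi(e)$, which is an edge or a vertex.

A closed edge path $\gamma$ of length $L$ bounds a $2$-chain in its $L$-neighborhood. Indeed, push its horizontal edges up through the cells $\sigma_e$ until they reach the highest level of $\gamma$. This gives a homology from $\gamma$ to a finite $1$-cycle in a line, and such a cycle is zero.

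Fix a tiling of $\HH$ by congruent equilateral triangles. Let $T$ be the sum of the triangles contained in $B$, and let $V$ be the set of their vertices. For each edge $vw$ of these triangles choose a geodesic from $f(v)$ to $f(w)$. Each triangle gives a loop of bounded length, which we fill as above. Let $c$ be the sum of the fillings.

The chosen geodesics and the cells of $c$ lie within a distance $C_1$ of $f(V)$. The boundary $\partial c$ is the sum of the geodesics assigned to the edges of $\partial T$. Those edges are within a bounded distance of $\partial B$. So the distance from $f(o)$ to $\partial c$ is at least a function of $R$ and $\rho_\pm$ which tends to infinity with $R$.

Let $W$ be the subgraph of $X$ induced on the vertices within $C_1$ of $f(V)$. For each vertex $u$ of $W$, choose $g(u)\in V$ with $d(f(g(u)),u)\le C_1$. Extend $g$ to a continuous map $W\to\HH$ by sending edges to geodesics. Since $\rho_-$ is unbounded, there is a $C_2$ such that the image of each edge has length at most $C_2$, and $d(g(f(v)),v)\le C_2$ for all $v\in V$.

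The image under $g$ of the geodesic assigned to an edge $vw$ stays within a bounded distance of $v$. So, for large $R$, the cycle $g(\partial c)$ is homologous to $\partial T$ in $\HH\setminus\{o\}$, and is non-zero in $H_1(\HH\setminus\{o\};\Z/2)$. It follows that $c$ has a cell $\sigma_e$ with a vertex $u$ such that $d(g(u),o)\le2C_2$. Otherwise the boundary of each cell of $c$ would be mapped into a ball missing $o$. This cell lies within a distance $C_3$ of $f(o)$.

\medskip
\noindent{\it Step 2: the chain spreads over a fold.}
Call a horizontal edge $e$ {\it charged} if $\sigma_e$ occurs in $c$. Away from $\partial c$ two rules hold.
\begin{itemize}
\item[(i)] The two horizontal neighbors of a charged edge are charged. This is because the edge from $u$ to $\pi(u)$ lies on exactly two cells, namely those of the two horizontal edges at $u$.
\item[(ii)] If $e$ is charged, then so is some $e'$ with $\pi(e')=e$. This is because the cells containing $e$ are $\sigma_e$ and the three cells $\sigma_{e'}$ with $\pi(e')=e$.
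\end{itemize}

Choose an integer $t>2C_1+\rho_+(2C_2)+1$ and a power of two $D\ge10^{3t+1}$. Put $N=2\cdot6^tD$.

Let $i_0$ be the level of the charged edge found in Step 1. Let $j$ be the odd multiple of $D$ with $i_0-2D<j\le i_0$. Then $D_j=D$, and $D_i\le D$ for $j-t<i\le j$. Starting with that edge and using (ii), we find charged edges $e_i$ at the levels $j-t<i\le i_0$, with $\pi(e_{i-1})=e_i$. By (i), every horizontal edge at level $i$ within $N$ steps of $e_i$ is charged. Both rules apply when $R$ is large, because all the edges concerned lie within a distance of $f(o)$ which does not depend on $R$.

Let $J$ be the horizontal interval of length $N$ at level $j-t+1$ whose first edge is $e_{j-t+1}$. Since $\pi$ does not increase horizontal distances, the ancestors of the vertices of $J$ at levels at most $j$ are ends of charged edges. Hence all their ancestors at levels at most $j+1$ are vertices of cells of $c$, and so lie in $W$.

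Consider $\pi^{t-1}$ as a map from level $j-t+1$ to level $j$. By (b), it differs from $x\mapsto x/6^{t-1}$ by at most $2D$. Thus $\pi^{t-1}(J)$ is an interval of length at least $8D$, and it contains $[3qD,3(q+1)D]\times\{j\}$ for some $q$. For $k=1,2,3$, put
$$I_k=[\,3qD+(k-1)D+1,\ 3qD+kD-1\,]\times\{j\}.$$
These intervals are pairwise at least two horizontal steps apart. They have a common image $A=\pi(I_k)$, which consists of $D/2$ vertices at level $j+1$. Let $J_k$ be a minimal subinterval of $J$ whose image under $\pi^{t-1}$ contains $I_k$. Adjacent vertices have equal or adjacent images, so $\pi^{t-1}(J_k)=I_k$.

\medskip
\noindent{\it Step 3: the fold is not planar.}
We find a fat copy of $K_{3,3}$, in the spirit of \cite{GP}. A ball of radius $3t$ in $X$ has at most $10^{3t}$ vertices. So $A$ contains three vertices $a_1,a_2,a_3$ which are pairwise more than $3t$ apart in $X$. Choose a vertex $b_k\in J_k$ for each $k$. Since $\pi^t(J_k)=A$, there is a path $\gamma_{ik}$ which goes vertically down from $a_i$ to $J_k$, and then along $J_k$ to $b_k$. By Step 2, these nine paths lie in $W$. They define a map $K_{3,3}\to W$.

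Let $i\ne i'$ and $k\ne k'$, and let $u,v$ be vertices of $\gamma_{ik},\gamma_{i'k'}$ respectively. We claim that $d(u,v)\ge t-1$. If both lie on the vertical parts, they are within $t$ of $a_i$ and $a_{i'}$, so $d(u,v)>t$. Otherwise, by symmetry, we may assume $u\in J_k$. Either $v=a_{i'}$, or the ancestors of $u$ and $v$ at level $j$ lie in $I_k$ and $I_{k'}$. In both cases $m(u,v)\ge j+1$. Since $\ell(u)=j-t+1$ and $\ell(v)\le j+1$, the claim follows from \eqref{formula}.

It follows that $d(g(u),g(v))>2C_2$, since otherwise
$$d(u,v)\le2C_1+\rho_+(2C_2)<t-1 .$$
Therefore $g(\gamma_{ik})$ and $g(\gamma_{i'k'})$ are disjoint. We have produced a continuous map from $K_{3,3}$ to the plane under which disjoint edges have disjoint images. By van Kampen's theorem \cite{vK}, there is no such map.
\end{proof}

\noindent
{\it Proof of Corollary \ref{graphs}}.
Points more than $1$ apart have different nearest vertices, and a ball of radius $r$ contains $O((k-1)^r)$ vertices. So $h\le\log(k-1)$. If $X$ is not a quasi-tree, Theorem \ref{main} gives
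$$\log_{k-1}(n-1)\le\Slim_X(n)\le\delta\lceil\log_2(n-1)\rceil$$
for all $n\ge3$. This proves the dichotomy, and shows that the fourth condition implies the first. The first implies the third, and the third implies the fourth.

Quasi-trees have asymptotic dimension at most one. Conversely, a geodesic space of asymptotic dimension zero is bounded, and a hyperbolic geodesic space of asymptotic dimension one is a quasi-tree by \cite{FW}.
\qed

\vspace{3mm}
\noindent
{\it Proof of Corollary \ref{trees}}.
Put $k=n-2$ and $r=(\log k)/h-1$. By Theorem \ref{main}, there are a geodesic polygon with vertices $x_0,\dots,x_k$ and a point $p\in[x_0,x_k]$ at distance at least $r$ from each side $[x_{i-1},x_i]$. Then $(x_0\cdot x_k)_p=0$, while $(x_{i-1}\cdot x_i)_p\ge r-2\delta$ by \eqref{gp}.

Suppose that a map from $\{p,x_0,\dots,x_k\}$ to an $\mathbb R$-tree changes distances by at most $\varepsilon$. It changes Gromov products by at most $3\varepsilon/2$. In a tree, the product of the two ends of a chain is at least the smallest product of consecutive points. Hence $3\varepsilon\ge r-2\delta$, which gives the stated bound.
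\qed

\end{document}
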